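\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MP}{\operatorname{MP}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
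\newcommand{\inc}[1]{\llbracket #1\rrbracket}

\title[Nested superposition without growth conditions]{The nested superposition principle without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the evolution equation on $\PP(\PP(\R^d))$ associated with a non-local drift and a non-local diffusion, assuming only the local integrability needed to write it. We show that every solution lifts to solutions of the non-linear Kolmogorov-Fokker-Planck equation, and then to weak solutions of the McKean-Vlasov equation, on the one-point compactification of $\R^d$. We then determine when the trajectories stay in $\R^d$. The second lifting can be chosen in this way if and only if the Kolmogorov-Fokker-Planck equation holds for every bounded smooth test function for which it makes sense. Every second lifting has this property if and only if a Lyapunov function exists. In particular, we obtain a necessary and sufficient condition for the Ambrosio-Figalli-Trevisan superposition principle. The existence of liftings and the Lyapunov test are also proved in the presence of a common noise.
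\end{abstract}

\maketitle

\section{Introduction}
Superposition principles turn solutions of an evolution equation for measures into probability measures on trajectories. The model is L.~Ambrosio's theorem on the continuity equation \cite[Theorem 8.2.1]{AGS}, and two of its descendants concern us here:
\begin{itemize}
\item[(A)] the \emph{stochastic superposition principle} of \cite{Fig,Tre,BRS}, which represents a solution of a linear Kolmogorov-Fokker-Planck (KFP) equation by a solution of the martingale problem;
\item[(B)] the \emph{nested superposition principle} of \cite{PS,Pin}, which represents a curve of random measures first by solutions of a non-linear KFP equation, and then by weak solutions of a McKean-Vlasov equation.
\end{itemize}
Both are known under global integrability conditions on the coefficients, and both fail if these conditions are simply deleted. Our aim is to replace them by a condition that is necessary and sufficient.

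Let $b$ and $a$ be Borel maps on $[0,T]\times\R^d\times\PP(\R^d)$, with values in $\R^d$ and in the symmetric positive semidefinite matrices respectively. Set
\[
L^\mu_t\phi(x):=b_t(x,\mu)\cdot\nabla\phi(x)+\tfrac12\,a_t(x,\mu):\nabla^2\phi(x).
\]
The non-linear KFP equation and, for $a=\sigma\sigma^\top$, the McKean-Vlasov equation are
\begin{gather}
\partial_t\mu_t=(L_t^{\mu_t})^*\mu_t,\label{KFP}\\
dX_t=b_t(X_t,\Law(X_t))\,dt+\sigma_t(X_t,\Law(X_t))\,dW_t.\label{MV}
\end{gather}
They induce a linear equation $\partial_tM_t=\mathcal K_t^*M_t$ for curves $\bM=(M_t)_{t\in[0,T]}$ in $\PP(\PP(\R^d))$, recalled in Definition \ref{def:M}. This equation makes sense as soon as
\begin{equation}\label{loc}
\int_0^T\!\!\int\!\!\int_{|x|\le R}|b_t(x,\mu)|+|a_t(x,\mu)|\,d\mu(x)\,dM_t(\mu)\,dt<\infty\qquad\text{for all }R>0.
\end{equation}
A.~Pinzi \cite[Theorem 1.1]{Pin} proved (B) under the hypothesis
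\begin{equation}\label{pinzi}
\int_0^T\!\!\int\!\!\int\frac{|b_t(x,\mu)|}{1+|x|}+\frac{|a_t(x,\mu)|}{1+|x|^2}\,d\mu(x)\,dM_t(\mu)\,dt<\infty .
\end{equation}

We assume only \eqref{loc}. Since \eqref{KFP} and \eqref{MV} are tested against compactly supported functions, they also make sense on $\Rh:=\R^d\cup\{\infty\}$ (see \S\ref{sec:prel}). A \emph{first lifting} of $\bM$ is a probability measure $\Lambda$ on $C([0,T],\PP(\Rh))$ that is concentrated on solutions of \eqref{KFP} and has time marginals $M_t$. A \emph{second lifting over $\Lambda$} is a probability measure $\LL$ on $\PP(C([0,T],\Rh))$ that is concentrated on martingale solutions of \eqref{MV} and satisfies $E_\sharp\LL=\Lambda$. Here $E(\lambda)$ is the curve of the time marginals of $\lambda$.

We call a solution or a lifting \emph{proper} if it does not see the point $\infty$. Thus a curve $\bmu=(\mu_t)$ is proper if $\mu_t(\{\infty\})=0$ for all $t$, a law $\lambda$ is proper if it is concentrated on $C([0,T],\R^d)$, and $\Lambda$ or $\LL$ is proper if it is concentrated on proper solutions. The liftings of \cite{Pin} are the proper ones.

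A proper solution $\bmu$ of \eqref{KFP} is \emph{balanced} if
\begin{equation}\label{bal}
\int V(T,\cdot)\,d\mu_T-\int V(0,\cdot)\,d\mu_0=\int_0^T\!\!\int(\partial_tV+L_t^{\mu_t}V)\,d\mu_t\,dt
\end{equation}
for every \emph{bounded} $V\in C^\infty([0,T]\times\R^d)$ such that
\begin{equation}\label{semi}
\int_0^T\!\!\int_{\R^d}(\partial_tV+L_t^{\mu_t}V)^+\,d\mu_t\,dt<\infty .
\end{equation}
A function $V\in C^{1,2}([0,T]\times\R^d)$ is \emph{coercive} if $V\ge0$ and $\inf_tV(t,x)\to\infty$ as $|x|\to\infty$. A \emph{Lyapunov function} for $\bmu$ is a coercive $V$ satisfying \eqref{semi}.

\begin{theorem}\label{main}
Let $\bM\in C([0,T],\PP(\PP(\R^d)))$ satisfy \eqref{loc} and $\partial_tM_t=\mathcal K_t^*M_t$. Then $\bM$ has a first lifting. Moreover, for every first lifting $\Lambda$:
\begin{enumerate}
\item there exists a second lifting over $\Lambda$;
\item there exists a proper second lifting over $\Lambda$ if and only if $\Lambda$-a.e.\ $\bmu$ is proper and balanced. In that case one can take $\LL=G_\sharp\Lambda$, where $G$ is a universally measurable map, depending only on $b$ and $a$, with $E(G(\bmu))=\bmu$ for $\Lambda$-a.e.\ $\bmu$;
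\item every second lifting over $\Lambda$ is proper if and only if $\Lambda$-a.e.\ $\bmu$ has a Lyapunov function.
\end{enumerate}
In particular, all first and second liftings of $\bM$ are proper if, for some coercive $V$,
\begin{equation}\label{lyap}
\int_0^T\!\!\int\!\!\int(\partial_tV+L^\mu_tV)^+\,d\mu\,dM_t(\mu)\,dt<\infty .
\end{equation}
Conversely:
\begin{enumerate}
\item[(i)] if $\LL$ is concentrated on martingale solutions of \eqref{MV}, then $E_\sharp\LL$ is concentrated on solutions of \eqref{KFP};
\item[(ii)] if $\Lambda$ is concentrated on solutions of \eqref{KFP}, and its marginals $M_t$ belong to $\PP(\PP(\R^d))$ and satisfy \eqref{loc}, then $\partial_tM_t=\mathcal K_t^*M_t$.
\end{enumerate}
\end{theorem}

Condition \eqref{pinzi} implies \eqref{lyap} with $V=\log(1+|x|^2)$, so Theorem \ref{main} contains \cite[Theorem 1.1]{Pin}. Radial functions $V$ give the following explicit form.

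\begin{cor}\label{osgood}
Let $\bM$ be as in Theorem \ref{main}, and let $w:[1,\infty)\to(0,\infty)$ be non-increasing with $\int_1^\infty w\,dr=\infty$. All liftings of $\bM$ are proper if
\begin{equation}\label{oneside}
\int_0^T\!\!\int\!\!\int_{|x|>1}\frac{w(|x|)}{|x|}\Big(2x\cdot b_t+\operatorname{tr}a_t-\frac{x\cdot a_tx}{|x|^2}\Big)^{\!+}d\mu\,dM_t(\mu)\,dt<\infty .
\end{equation}
\end{cor}

Some comments on these results:
\begin{itemize}
\item For $M_t=\delta_{\mu_t}$, statement (2) is a necessary and sufficient condition for (A); see Theorem \ref{linear}. We have not found such a condition in the literature, even for $a=0$. It applies to solutions that have no Lyapunov function (Example \ref{ex:circles}).
\item Only the outward drift and the tangential diffusion can make \eqref{oneside} fail. In dimension one, no global condition on $a$ is left. The corollary is false for every integrable $w$ (Example \ref{ex:drift}), and for $d\ge2$ the exponent $2$ in \eqref{pinzi} cannot be increased (Example \ref{ex:diff}).
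\item The existence of liftings and the test \eqref{lyap} remain valid with a common noise (Theorem \ref{common}).
\end{itemize}

By (2), $\bM$ has a proper second lifting exactly when one of its first liftings is concentrated on balanced curves. Proposition \ref{extra} gives an equivalent condition that involves no measure on paths: $\bM$ is the projection of a solution in dimension $d+1$ satisfying \eqref{lyap}. Both conditions ask for an auxiliary object. We do not have a criterion that only tests $\bM$ against functions, and with a common noise we prove only sufficiency of \eqref{lyap}.

The standard form of (A), still used for instance in \cite{BCR}, is due to Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. It requires the integrability of $(|a|+|x\cdot b|)/(1+|x|^2)$, which implies \eqref{oneside} with $w(r)=1/r$. They also derive this integrability from one-sided bounds on the drift, and point out that some global assumption is unavoidable. Krasovitskii and Shaposhnikov \cite{KS} treat domains, and give further sufficient conditions through a Lyapunov function for the unbounded part of the drift. For random measures, Rehmeier \cite{Reh} constructed the first lifting under global $L^1$ bounds. Lacker, Shkolnikov and Zhang \cite{LSZ} constructed both liftings with a common noise under global $L^p$ bounds, $p>1$. Their second lifting also allows general random coefficients, which we do not consider.

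Several ideas below are borrowed. The embedding into $\R^{\N}$ comes from \cite{AT,TreT}, and was applied to spaces of measures in \cite{LSZ,Reh,Pin}. Proposition \ref{compact} is a variant of these results and of those of Kurtz and Stockbridge \cite{KuS}. Curves that exchange mass with infinity occur in the decomposition of locally normal currents \cite{ARV}. The measurable selection is taken from \cite{Pin}, and the use of exchangeable particles from Kurtz and Xiong \cite{KX}. The necessity of a Lyapunov function is modelled on Stannat's characterization of conservativeness by cut-off functions \cite{Sta}. Finally, balance is a continuous counterpart of the condition in Jo\'o's theorem \cite{Joo}: the edges of an infinite digraph can be partitioned into directed cycles if and only if every cut has equally many edges in the two directions. The main new step is the proof that balanced solutions have proper lifts.

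\bigskip
\textbf{Outline of the paper.} \textbf{Section \ref{sec:prel}} fixes the notation and collects the results we quote. \textbf{Section \ref{sec:compact}} contains a superposition principle on compact spaces. In \textbf{Section \ref{sec:linear}} we prove the two criteria for a linear KFP equation, and in \textbf{Section \ref{sec:nested}} we deduce Theorem \ref{main}. \textbf{Section \ref{sec:common}} deals with the common noise, and \textbf{Section \ref{sec:ex}} with the examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Spaces of curves and of measures}
For a Polish space $Y$, we give $\PP(Y)$ the narrow topology and $C_T(Y):=C([0,T],Y)$ the uniform topology and the natural filtration $(\mathcal F_t)$. We write $\pair\mu\phi:=\int\phi\,d\mu$ and $\e_t(\gamma):=\gamma_t$. The map $E(\lambda):=((\e_t)_\sharp\lambda)_{t}$ is continuous from $\PP(C_T(Y))$ to $C_T(\PP(Y))$.

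The inclusions $\PP(\R^d)\subset\PP(\Rh)$ and $C_T(\R^d)\subset C_T(\Rh)$ are topological embeddings with Borel image. For $\gamma\in C_T(\Rh)$ put $\|\gamma\|:=\sup_t|\gamma_t|\in[0,\infty]$. The sets $\{\|\gamma\|\le R\}$ are closed, and $C_T(\R^d)=\{\|\gamma\|<\infty\}$. Functions in $C_c^\infty(\R^d)$ are extended by $0$ at $\infty$. The coefficients are set equal to $0$ when $x=\infty$ or $\mu(\{\infty\})>0$.

\subsection{KFP equation and martingale problem on $\Rh$}
Let $b,a$ depend only on $(t,x)$, and write $L_t$ for their operator. Set $A:=\partial_t+L_t$, $\Gamma(u,v):=a\nabla u\cdot\nabla v$ and $\Gamma(u):=\Gamma(u,u)$. Then
\begin{equation}\label{chain}
A(uv)=uAv+vAu+\Gamma(u,v),\qquad A\,h(u)=h'(u)Au+\tfrac12h''(u)\Gamma(u).
\end{equation}

\begin{df}\label{def:sol}
A curve $\bmu\in C_T(\PP(\Rh))$ solves $\partial_t\mu_t=L_t^*\mu_t$ if $b$ and $a$ are integrable with respect to $d\mu_t\,dt$ on every set $[0,T]\times\{|x|\le R\}$, and
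\[
\pair{\mu_t}\phi-\pair{\mu_0}\phi=\int_0^t\pair{\mu_s}{L_s\phi}\,ds\qquad\text{for all }t\in[0,T],\ \phi\in C_c^\infty(\R^d).
\]
A measure $\lambda\in\PP(C_T(\Rh))$ is a martingale solution if $E(\lambda)$ has the same integrability and $\phi(\gamma_t)-\int_0^tL_s\phi(\gamma_s)\,ds$ is a $\lambda$-martingale for all $\phi\in C_c^\infty(\R^d)$. We then say that $\lambda$ is a \emph{lift} of $E(\lambda)$.
\end{df}

By approximation, one may equivalently use compactly supported test functions of class $C^{1,2}$ in $(t,x)$. Taking expectations shows that $E(\lambda)$ solves the KFP equation. The non-linear problems \eqref{KFP} and \eqref{MV} are understood by freezing the coefficients along $\bmu$ and along $E(\lambda)$ respectively. The only superposition theorem that we quote is the following.

\begin{theorem}[{\cite[Theorem 2.5]{Tre}}]\label{trev}
A proper solution of $\partial_t\mu_t=L_t^*\mu_t$ with $\int_0^T\pair{\mu_t}{|b_t|+|a_t|}\,dt<\infty$ has a proper lift.
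\end{theorem}

We also need Dynkin's formula and the classical non-explosion test.

\begin{lemma}\label{dynkin}
Let $X$ be a continuous adapted process in $\Rh$ with $X_0\in\R^d$. Let $b_t,a_t$ be progressively measurable processes with $\E\int_0^T(|b_t|+|a_t|)\one_{\{|X_t|\le R\}}dt<\infty$ for all $R$. Write $(AV)_t$ for $\partial_tV+b_t\cdot\nabla V+\frac12a_t:\nabla^2V$ evaluated at $(t,X_t)$, and for $0$ if $X_t=\infty$. Assume that $\phi(X_t)-\int_0^t(A\phi)_s\,ds$ is a martingale for all $\phi\in C_c^\infty(\R^d)$. Let $V\in C^{1,2}([0,T]\times\R^d)$ satisfy $\E\int_0^T(AV)_t^+dt<\infty$.
\begin{enumerate}
\item If $V$ is coercive, then $\|X\|<\infty$ a.s.
\item If $V$ is bounded and $\|X\|<\infty$ a.s., then $\E[V(T,X_T)-V(0,X_0)]=\E\int_0^T(AV)_t\,dt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau:=T\wedge\inf\{t:|X_t|\ge R\}$ and $D:=\{|X_0|\le r\}$, with $r<R$. On $D$ and up to time $\tau$, the process $X$ is an It\^o process with characteristics $b_t,a_t$. Hence
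\[
\E\big[\one_D\big(V(\tau,X_\tau)-V(0,X_0)\big)\big]=\E\Big[\one_D\int_0^\tau(AV)_t\,dt\Big].
\]
In case (1), this bounds $\mathbb P(D,\|X\|\ge R)\inf_{t,\,|x|=R}V(t,x)$ uniformly in $R$. In case (2), use bounded convergence on the left, and monotone convergence for $(AV)^\pm$ on the right. In both cases let $R\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Selection and minimax}\label{sec:tools}
Let $S$ be a Borel subset of a Polish space and $f$ a Borel map from $S$ to a Polish space. Then $f(S)$ is universally measurable, and $f$ has a universally measurable right inverse on $f(S)$ \cite[Theorem 6.9.1]{Bog}.

Let $C$ be a compact convex subset of a locally convex space and $D$ a vector space. If $\mathcal J:C\times D\to\R$ is affine in each variable and continuous in the first, then $\inf_D\max_C\mathcal J=\max_C\inf_D\mathcal J$ \cite{Fan}.

\section{Superposition on compact spaces}\label{sec:compact}
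Let $K$ be a compact metric space, and let $(f_i)_{i\in I}\subset C(K)$ be a family of \emph{coordinates} separating its points. Let $\beta_i,\alpha_{ij}$ be Borel functions on $[0,T]\times K$ such that the finite principal submatrices of $\alpha$ are symmetric and positive semidefinite. For a polynomial $F=\Psi(f_{i_1},\dots,f_{i_n})$ in the coordinates, put
\[
\mathcal L_tF:=\sum_k\partial_k\Psi\,\beta_{i_k}+\frac12\sum_{k,l}\partial_{kl}\Psi\,\alpha_{i_ki_l}.
\]

\begin{prop}\label{compact}
Let $(m_t)\in C_T(\PP(K))$ and $m:=m_t\,dt$. Assume that $\beta_i,\alpha_{ij}\in L^1(m)$ for all $i,j$, and that
\begin{equation}\label{abs}
\pair{m_t}F-\pair{m_0}F=\int_0^t\pair{m_s}{\mathcal L_sF}\,ds
\end{equation}
for all $t$ and all polynomials $F$. Let $\mathcal S$ be the set of $P\in\PP(C_T(K))$ with marginals $m_t$ under which the processes
\[
N^i_t:=f_i(\gamma_t)-f_i(\gamma_0)-\int_0^t\beta_i(s,\gamma_s)\,ds
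\]
are martingales with covariations $[N^i,N^j]_t=\int_0^t\alpha_{ij}(s,\gamma_s)\,ds$. Then $\mathcal S$ is non-empty, convex and compact.
\end{prop}

\begin{proof}
By It\^o's formula, the condition on the $N^i$ is equivalent to asking that $F(\gamma_t)-\int_0^t\mathcal L_sF(\gamma_s)\,ds$ be a martingale for every polynomial $F$. So $\mathcal S$ is convex. Assume first that $I=\N$, and identify $K$ with its image in $\R^\N$.

\textbf{Step 1}: approximation. Let $\pi^n$ be the projection on the first $n$ coordinates. For $i,j\le n$, let $\beta_i^n,\alpha^n_{ij}$ be the conditional expectations of $\beta_i,\alpha_{ij}$ given $(t,\pi^n)$ under $m$. Polynomials are dense in $C^2$ on cubes. Hence $\pi^n_\sharp m_t$ solves the KFP equation on $\R^n$ with the integrable coefficients $\beta^n,\alpha^n$. Let $P^n$ be a lift given by Theorem \ref{trev}. We regard it as a measure on $C_T(\R^\N)$ by setting the other coordinates to $0$.

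\textbf{Step 2}: tightness. Fix $i$. For $n\ge i$ and $\kappa>0$, Jensen's inequality gives
\[
\E^{P^n}\!\int_0^T(|\beta^n_i|-\kappa)^++(\alpha^n_{ii}-\kappa)^+\,dt\le\int(|\beta_i|-\kappa)^++(\alpha_{ii}-\kappa)^+\,dm .
\]
Consider the finite variation part and the quadratic variation of the $i$-th coordinate. On intervals of length $\delta$ they oscillate by at most $\kappa\delta$, plus a random variable whose mean tends to $0$ as $\kappa\to\infty$, uniformly in $n$. Their laws are therefore tight. So are those of the martingale part, which is a time-changed Brownian motion. The initial values are bounded, so $(P^n)$ is tight. Any limit point $P$ has marginals $m_t$, and is therefore concentrated on $C_T(K)$.

\textbf{Step 3}: the limit. Let $F$ be a polynomial, $s<t$, and $H$ a continuous function of $\gamma|_{[0,s]}$ with $|H|\le1$. Let $h$ be a bounded continuous function of time and of finitely many coordinates. Conditional expectations are contractions in $L^1(m)$, so for large $n$
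\[
\Big|\E^{P^n}\Big[H\Big(F(\gamma_t)-F(\gamma_s)-\int_s^th(r,\gamma_r)\,dr\Big)\Big]\Big|\le\|\mathcal LF-h\|_{L^1(m)} .
\]
This inequality passes to $P$. Letting $h\to\mathcal LF$ in $L^1(m)$, we obtain $P\in\mathcal S$. Steps 2 and 3 also apply to any sequence in $\mathcal S$, which proves compactness.

For a general $I$, choose a countable separating subfamily $I_0$. The sets $\mathcal S$ associated with $I_0\cup J$, for $J\subset I$ finite, are compact and have the finite intersection property. Their intersection is the required set.
\end{proof}

\begin{cor}\label{lift}
Every solution $\bmu\in C_T(\PP(\Rh))$ of $\partial_t\mu_t=L_t^*\mu_t$ has a lift, and its lifts form a compact set.
\end{cor}

\begin{proof}
Take $K=\Rh$ with the coordinates $\phi\in C_c^\infty(\R^d)$, and $\beta_\phi=L\phi$, $\alpha_{\phi\psi}=\Gamma(\phi,\psi)$. Polynomials in the coordinates belong to $\R+C_c^\infty(\R^d)$, and $\mathcal L=L$ on them by \eqref{chain}.
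\end{proof}

\section{Balanced solutions and Lyapunov functions}\label{sec:linear}
In this section $b$ and $a$ depend only on $(t,x)$.

\begin{theorem}\label{linear}
Let $\bmu$ be a proper solution of $\partial_t\mu_t=L_t^*\mu_t$. Then:
\begin{enumerate}
\item $\bmu$ has a proper lift if and only if it is balanced;
\item all lifts of $\bmu$ are proper if and only if it has a Lyapunov function.
\end{enumerate}
\end{theorem}

By Lemma \ref{dynkin}, a solution with a proper lift is balanced, and a Lyapunov function makes all lifts proper. We prove the two converses. For (1), a duality argument gives lifts that reach $\infty$ with arbitrarily small probability. This is not yet enough, because the proper lifts do not form a closed set. We therefore iterate, adding at each stage a variable that records which trajectories have already been confined.

\subsection{Extensions}
Let $k\ge0$ and $Q:=\R^d\times[0,1]^k$, with points $(x,z)$. Let $\DD$ be the space of smooth functions on $[0,T]\times Q$ that coincide with a function of $(t,z)$ for large $|x|$. It is stable under products and smooth compositions. For a curve $\brho\in C_T(\PP(Q))$ and a Borel map $\beta:[0,T]\times Q\to\R^k$, we write
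\[
m:=\varrho_t\,dt,\qquad A:=\partial_t+L_t+\beta\cdot\nabla_z,\qquad\inc V:=\pair{\varrho_T}{V_T}-\pair{\varrho_0}{V_0},
\]
where $V_t:=V(t,\cdot)$. The operators $L_t$ and $\Gamma$ act on $x$ only, and \eqref{chain} still holds.

We call $\brho$ an \emph{extension} of $\bmu$ with drift $\beta$ if its $x$-marginals are the $\mu_t$, $\beta\in L^1(m)$, and
\begin{equation}\label{ext}
\inc\phi=\int A\phi\,dm\qquad\text{for all }\phi\in\DD .
\end{equation}
By continuity, the same identity then holds on every interval $[0,t]$. For $k=0$ we recover $\bmu$ itself. An extension is \emph{balanced} if $\inc V=\int AV\,dm$ for every bounded smooth $V$ with $(AV)^+\in L^1(m)$.

Apply Proposition \ref{compact} on $\Rh\times[0,1]^k$, with the coordinates $\phi(x)$ and $z^j$. It gives a non-empty compact set of \emph{lifts of $\brho$}. Under each of them, the canonical process $(X,Z)$ has marginals $\varrho_t$, the law of $X$ is a lift of $\bmu$, and $Z$ is absolutely continuous with $\dot Z_t=\beta(t,X_t,Z_t)$.

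\begin{lemma}\label{cont}
Let $c:\R^d\to[0,\infty)$ be bounded and Borel. Let $g_0,g,g_T$ be Borel functions with values in $[0,1]$ such that
\begin{equation}\label{killed}
\pair{\varrho_T}{g_T\phi_T}-\pair{\varrho_0}{g_0\phi_0}=\int(A\phi-c\phi)\,g\,dm
\end{equation}
for all compactly supported $\phi\in\DD$. Then there is a narrowly continuous curve of measures $0\le\nu_t\le\varrho_t$ with $\nu_0=g_0\varrho_0$, $\nu_T=g_T\varrho_T$, and $\nu_t=g(t,\cdot)\varrho_t$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
Let $\psi$ range over a countable subset of $C^\infty_c(Q)$ that is dense in $C_c(Q)$. By \eqref{killed}, outside one null set of times, $\pair{\varrho_t}{g(t,\cdot)\psi}$ agrees with a continuous function of $t$. This function takes the values $\pair{\varrho_0}{g_0\psi}$ and $\pair{\varrho_T}{g_T\psi}$ at the endpoints. The measures $g(t,\cdot)\varrho_t$ are dominated by the tight family $(\varrho_t)$, so they extend to a narrowly continuous curve. The domination passes to the limit.
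\end{proof}

\subsection{Duality: from balance to almost proper lifts}

\begin{prop}\label{almost}
Let $\brho$ be a balanced extension and $\eps\in(0,1)$. Then there exist $R>0$ and a lift $P$ of $\brho$ such that $P(\|X\|\le R)\ge1-\eps$.
\end{prop}

\begin{proof}
Suppose that $P(\|X\|\le R)<1-\eps$ for all $R$ and all lifts $P$. We construct a function that violates the balance. In Steps 1--3 we fix $R$ and put $c_n(x):=n\min\{1,(|x|-R)^+\}$.

\textbf{Step 1}: killing outside the ball removes mass. Let $C$ be the set of pairs $(g,g_T)\in L^\infty(m)\times L^\infty(\varrho_T)$ with values in $[0,1]$. Let $C_n$ be the subset of those that satisfy \eqref{killed} for all $\phi\in\DD$, with $g_0=1$ and $c=c_n$. We claim that, for some $n$,
\begin{equation}\label{loss}
\pair{\varrho_T}{g_T}<1-\eps\qquad\text{for all }(g,g_T)\in C_n .
\end{equation}
Otherwise, for each $n$ take a pair in $C_n$ that violates \eqref{loss}, and the curve $\nu_t$ of Lemma \ref{cont}. Add a variable $y\in[0,1]$ and set
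\[
\varrho'_t:=\nu_t\otimes dy+(\varrho_t-\nu_t)\otimes\delta_1 .
\]
For a test function $\phi(t,x,z,y)$, put $\phi^1:=\phi|_{y=1}$ and $\bar\phi:=\int_0^1\phi\,dy$. Then
\[
\pair{\varrho'_t}\phi=\pair{\varrho_t}{\phi^1}+\pair{\nu_t}{\bar\phi-\phi^1},\qquad\phi^1-\bar\phi=\int_0^1y\,\partial_y\phi\,dy .
\]
So \eqref{ext} and \eqref{killed} show that $\brho'$ is an extension, with drift $\beta$ in $z$ and $c_n(x)\,y\,\one_{\{y<1\}}$ in $y$.

Let $(X,Z,Y)$ be distributed according to a lift of $\brho'$. The law $P^n$ of $(X,Z)$ is a lift of $\brho$. The process $Y$ is non-decreasing, and $Y_0$ is uniform on $[0,1]$. The event $\{Y_T<1\}$ has probability $\pair{\varrho_T}{g_T}\ge1-\eps$, and on it $Y_T=Y_0\exp\big(n\int_0^Tc_1(X_t)\,dt\big)$. Discarding the event $\{Y_0<e^{-\sqrt n}\}$, we get
\[
P^n\Big(\int_0^Tc_1(X_t)\,dt\le n^{-1/2}\Big)\ge1-\eps-e^{-\sqrt n}.
\]
The functional $\int_0^Tc_1(\gamma_t)\,dt$ is continuous on $C_T(\Rh)$ and vanishes exactly on $\{\|\gamma\|\le R\}$. A limit point $P$ of $(P^n)$ is therefore a lift with $P(\|X\|\le R)\ge1-\eps$. This contradiction proves \eqref{loss}.

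\textbf{Step 2}: the dual problem. Fix $n$ as in \eqref{loss}. The set $C$ is convex and weak$^*$ compact. On $C\times\DD$ consider
\[
\mathcal J(g,g_T;\phi):=\pair{\varrho_T}{g_T(1-\phi_T)}+\pair{\varrho_0}{\phi_0}+\int(A\phi-c_n\phi)\,g\,dm .
\]
The infimum in $\phi$ equals $\pair{\varrho_T}{g_T}$ on $C_n$, and $-\infty$ elsewhere. By the minimax theorem there is $\phi\in\DD$ such that, with $f:=(A\phi-c_n\phi)^+$,
\begin{equation}\label{dual}
J:=\pair{\varrho_T}{(1-\phi_T)^+}+\pair{\varrho_0}{\phi_0}+\int f\,dm<1-\eps .
\end{equation}

\textbf{Step 3}: truncation. Define
\[
D_R(V):=\inc V-\int_{\{|x|\le R\}}(AV)^+\,dm .
\]
We show that $D_R(V)>\eps$ for some $V\in\DD$ with $0\le V\le2$.

Let $0<\delta<1-\eps-J$. Choose a smooth convex $\eta$ with $s^+\le\eta(s)\le s^++\delta$ and $\eta'=1$ on $[0,\infty)$; then $0\le\eta'\le1$. Put $\psi:=\eta(\phi)$. Where $\eta'(\phi)<1$ we have $\phi<0$, hence $A\phi\le f$. Applying \eqref{ext} to $\psi-\phi$ gives
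\[
\frac12\int\eta''(\phi)\Gamma(\phi)\,dm\le\inc\psi-\inc\phi+\int(1-\eta'(\phi))f\,dm .
\]
On $\{|x|\le R\}$ we have $c_n=0$, and so $(A\psi)^+\le\eta'(\phi)f+\frac12\eta''(\phi)\Gamma(\phi)$. These two inequalities yield $D_R(\psi)\ge\inc\phi-\int f\,dm$.

Now let $\theta$ be smooth, concave and non-decreasing, with $\theta(s)=s$ for $s\le1$ and $\theta\le2$. Put $V:=\theta(\psi)$. Then $(AV)^+\le(A\psi)^+$ and $\min\{\psi,1\}\le V\le\psi$. Consequently
\begin{align*}
D_R(V)&\ge D_R(\psi)-\pair{\varrho_T}{(\psi_T-1)^+}\\
&\ge\inc\phi-\int f\,dm-\pair{\varrho_T}{(\phi_T-1)^+}-\delta=1-J-\delta>\eps .
\end{align*}

\textbf{Step 4}: compactness. For $n\in\N$, let $V^n$ be the function given by Step 3 for $R=n$. Note that $\int_{\{|x|\le n\}}(AV^n)^+dm\le2$. Let $\zeta\in C_c^\infty(\R^d)$, with $0\le\zeta\le1$, be supported in $\{|x|\le n\}$. By \eqref{chain} and Young's inequality,
\[
A\big(\zeta^2(2-V^n)^2\big)\ge\tfrac12\zeta^2\Gamma(V^n)-4\zeta^2(AV^n)^+-4|L(\zeta^2)|-32\,\Gamma(\zeta).
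\]
By \eqref{ext}, the integral of the left-hand side is at most $4$. Hence the sequence $\sqrt a\,\nabla V^n$ is bounded in $L^2(m)$ on each set $\{|x|\le r\}$.

By weak compactness and Mazur's lemma, there are finite convex combinations $U^n$ of $\{V^l:l\ge n\}$ such that:
\begin{itemize}
\item $U^n\to U$ in $L^2(m)$, and $U^n_0$, $U^n_T$ converge in $L^2(\varrho_0)$, $L^2(\varrho_T)$;
\item $\sqrt a\,\nabla U^n\to\Xi$ in $L^2(m)$ on each set $\{|x|\le r\}$.
\end{itemize}
Let $\ell:=\lim_n\inc{U^n}$. Since $D_R(V)$ is concave in $V$ and non-increasing in $R$, we have $D_n(U^n)>\eps$.

Take a locally finite partition of unity $(\zeta_j)_{j\ge1}\subset C_c^\infty(\R^d)$. After passing to a subsequence, $p_j:=\lim_n\int\zeta_j(AU^n)^+dm$ exists for every $j$. Applying the inequality $D_n(U^n)>\eps$ to finite partial sums, we find
\begin{equation}\label{pj}
\sum_jp_j\le\ell-\eps .
\end{equation}

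\textbf{Step 5}: gluing. As in the Meyers-Serrin theorem, set $V:=\sum_j\zeta_jU^{n_j}$, with indices $n_j$ to be chosen. This function is smooth and $0\le V\le2$. Since $\sum_jL\zeta_j=0$ and $\sum_j\nabla\zeta_j=0$,
\[
AV=\sum_j\zeta_jAU^{n_j}+\sum_jr_j,\qquad r_j:=(U^{n_j}-U)L\zeta_j+\sqrt a\,\nabla\zeta_j\cdot(\sqrt a\,\nabla U^{n_j}-\Xi).
\]
The $U^n$ are uniformly bounded, $L\zeta_j\in L^1(m)$ and $\sqrt a\,\nabla\zeta_j\in L^2(m)$. Hence $\|r_j\|_{L^1(m)}\to0$ as $n_j\to\infty$.

Let $0<\delta<\eps/3$. Choose $n_j$ so large that each of the following is at most $\delta2^{-j}$: the norm $\|r_j\|_{L^1(m)}$; the difference $\int\zeta_j(AU^{n_j})^+dm-p_j$; and the sum of the $L^1$ distances of $U_0^{n_j}$ and $U_T^{n_j}$ from their limits. By \eqref{pj},
\[
\int(AV)^+dm\le\ell-\eps+2\delta<\ell-\delta\le\inc V .
\]
So $\brho$ is not balanced, a contradiction.
\end{proof}

\subsection{Exhaustion: from almost proper lifts to a proper lift}
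The additional variables are clocks that run out before the trajectory leaves a ball.

\begin{lemma}\label{clock}
Let $X$ be a continuous process in $\Rh$ and let $R>0$. There is a Borel function $c:\Rh\to[0,\infty)$, vanishing outside $\{R<|x|<R+1\}$, such that
\[
Z_t:=\Big(\one_{\{|X_0|<R+1\}}-\int_0^tc(X_s)\,ds\Big)^+
\]
has a.s.\ the following properties. It is absolutely continuous with $\dot Z_t=-c(X_t)\one_{\{Z_t>0\}}$. It is identically $1$ if $\|X\|\le R$. It vanishes at every $t$ such that $|X_t|\ge R+1$.
\end{lemma}

\begin{proof}
Let $\tau:=\inf\{t:|X_t|\ge R+1\}$ and $S_j:=\{R+1-2^{-j}<|x|<R+1\}$ for $j\ge1$. On $\{0<\tau\le T\}$, continuity gives $\xi_j:=\int_0^\tau\one_{S_j}(X_t)\,dt>0$. Choose $\kappa_j>0$ with $\mathbb P(0<\tau\le T,\ \kappa_j\xi_j<1)\le2^{-j}$, and put $c:=\sum_j\kappa_j\one_{S_j}$. This function is locally bounded in $\{|x|<R+1\}$, and $\int_0^\tau c(X_t)\,dt\ge1$ a.s.\ on $\{0<\tau\le T\}$. Thus $Z$ reaches $0$ continuously no later than $\tau$, and the assertions follow.
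\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}\,(1)]
Let $\bmu$ be balanced. We construct radii $R_j$, functions $c_j$ and extensions $\brho^k$ on $\R^d\times[0,1]^k$ with the following properties, for all $j\le k$. The drift of $z^j$ is $-c_j(x)\one_{\{z^j>0\}}$, the function $c_j$ vanishes for $|x|\ge R_j+1$, and
\begin{equation}\label{ind}
\varrho^k_t(z^j>0,\ |x|\ge R_j+1)=0\quad\text{for all }t,\qquad\varrho_T^k(z^j>0)\ge1-2^{-j}.
\end{equation}
We start from $\brho^0=\bmu$, and assume that $\brho^k$ has been constructed.

\textbf{Step 1}: $\brho^k$ is balanced. Take $R\ge R_j+1$ for all $j\le k$, and $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $\{|x|\le R\}$. Let $V$ be bounded and smooth with $(AV)^+\in L^1(m)$. Decompose it as $V=V^0+V^1+V^2$, where
\[
V^0(t,x):=V(t,x,0),\qquad V^1:=\chi(V-V^0),\qquad V^2:=(1-\chi)(V-V^0).
\]
The function $V^2$ vanishes for $|x|\le R$ and for $z=0$. For $|x|\ge R$ the drift of $z$ vanishes, and $z=0$ holds $\varrho_t^k$-a.e.\ by \eqref{ind}. Hence $\inc{V^2}=0$ and $AV^2=0$ $m$-a.e. Since $V^1\in\DD$, we have $AV^1\in L^1(m)$ and $\inc{V^1}=\int AV^1dm$. It follows that $(AV^0)^+\in L^1(m)$. As $V^0$ does not depend on $z$ and $\bmu$ is balanced, $\inc{V^0}=\int AV^0dm$. Summing gives $\inc V=\int AV\,dm$.

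\textbf{Step 2}: the next extension. Proposition \ref{almost} gives a radius $R_{k+1}$ and a lift $P^k$ of $\brho^k$ with $P^k(\|X\|\le R_{k+1})\ge1-2^{-k-1}$. Let $c_{k+1}$ and $Z^{k+1}$ be given by Lemma \ref{clock} for $P^k$ and $R_{k+1}$. Let $\varrho_t^{k+1}$ be the law of $(X_t,Z^1_t,\dots,Z_t^{k+1})$. The new drift is integrable, because $\int_0^T|\dot Z^{k+1}_t|\,dt\le1$. By It\^o's formula $\brho^{k+1}$ is an extension, and it satisfies \eqref{ind}.

\textbf{Step 3}: conclusion. Let $j\le k$. Under $P^k$ the process $Z^j$ is non-increasing, so $Z_T^j>0$ implies $Z^j_t>0$ for all $t$. By \eqref{ind}, on this event we have a.s.\ $|X_t|<R_j+1$ for all rational $t$. Therefore
\[
P^k(\|X\|\le R_j+1)\ge1-2^{-j}\qquad\text{for all }j\le k .
\]
By Corollary \ref{lift}, the laws of $X$ under $P^k$ have a limit point $\lambda$ that is a lift of $\bmu$. The sets $\{\|\gamma\|\le R_j+1\}$ are closed, so $\lambda(\|\gamma\|\le R_j+1)\ge1-2^{-j}$ for every $j$. Thus $\lambda$ is proper.
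\end{proof}

\subsection{Necessity of a Lyapunov function}

\begin{proof}[Proof of Theorem \ref{linear}\,(2)]
Assume that all lifts of $\bmu$ are proper. We use the notation above with $k=0$.

\textbf{Step 1}: if bounded functions $g_0,g,g_T$ satisfy \eqref{killed} with $c=0$ for all compactly supported $\phi$, then $\pair{\mu_T}{g_T}=\pair{\mu_0}{g_0}$.

The constant $1$ satisfies \eqref{killed}. After scaling and adding $\frac12$, we may therefore assume that the functions take values in $[0,1]$. Let $\nu_t\le\mu_t$ be given by Lemma \ref{cont}. Apply Proposition \ref{compact} on the one-point compactification of $\R^d\times\{0,1\}$, with smooth compactly supported coordinates and the operator $L$ on each copy of $\R^d$, to the curve
\[
\nu_t\otimes\delta_1+(\mu_t-\nu_t)\otimes\delta_0 .
\]
The projection of the resulting measure to $C_T(\Rh)$ is a lift of $\bmu$, so it is proper. A continuous path that avoids $\infty$ stays in one copy of $\R^d$. Hence $\nu_T(\R^d)=\nu_0(\R^d)$.

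\textbf{Step 2}: cut-off functions. By Step 1 and the Hahn-Banach theorem, $(1,0,1)$ belongs to the closure of $\{(\chi_0,A\chi,\chi_T):\chi\in C_c^\infty([0,T]\times\R^d)\}$ in $L^1(\mu_0)\times L^1(m)\times L^1(\mu_T)$. So there are $u^n\in\DD$, each equal to $1$ for large $|x|$, with
\[
\|u^n_0\|_{L^1(\mu_0)}+\|Au^n\|_{L^1(m)}+\|u_T^n\|_{L^1(\mu_T)}\to0 .
\]
Applying \eqref{ext} to $\sqrt{1+(u^n)^2}-1$ shows that $\int_{\{0\le u^n\le1\}}\Gamma(u^n)\,dm\to0$.

Let $h:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $v^n:=h(u^n)$. By \eqref{chain}, $Av^n$ and $\Gamma(v^n)$ tend to $0$ in $L^1(m)$. So does $v^n$, because $\pair{\mu_t}{v_t^n}\le\pair{\mu_0}{v_0^n}+\|Av^n\|_{L^1(m)}$.

\textbf{Step 3}: summation. Let $\zeta_j:\R^d\to[0,1]$ be smooth, equal to $0$ for $|x|\le j$ and to $1$ for $|x|\ge j+1$. For fixed $j$,
\[
A(\zeta_jv^n)=\zeta_jAv^n+v^nL\zeta_j+\Gamma(\zeta_j,v^n)\to0\qquad\text{in }L^1(m).
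\]
Choose $n_j$ so that this norm is at most $2^{-j}$, and set $V:=\sum_j\zeta_jv^{n_j}$. The sum is locally finite, and each term is non-negative and equal to $1$ for large $|x|$. So $V$ is smooth and coercive, and $AV\in L^1(m)$.
\end{proof}

\section{Equation on random measures and nested superposition principle}\label{sec:nested}
We return to coefficients that depend on the measure. A \emph{cylinder function} has the form $F(\mu)=\Psi(\pair\mu{\phi_1},\dots,\pair\mu{\phi_n})$, with $\Psi\in C^\infty(\R^n)$ and $\phi_i\in C_c^\infty(\R^d)$. For such an $F$ set
\[
\mathcal K_tF(\mu):=\sum_i\partial_i\Psi(\pair\mu{\phi_1},\dots,\pair\mu{\phi_n})\,\pair\mu{L_t^\mu\phi_i}.
\]
Integrals against $\mu$ are set to $0$ where they do not converge. By \eqref{loc}, this happens only on a set that is negligible for $dM_t\,dt$.

\begin{df}\label{def:M}
A curve $\bM\in C_T(\PP(\PP(\R^d)))$ satisfying \eqref{loc} solves $\partial_tM_t=\mathcal K_t^*M_t$ if, for all $t$ and all cylinder functions $F$,
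\begin{equation}\label{eqM}
\int F\,dM_t-\int F\,dM_0=\int_0^t\!\!\int\mathcal K_sF\,dM_s\,ds .
\end{equation}
\end{df}

By approximation, this is equivalent to \cite[Definition 4.2]{Pin}.

\subsection{From $\bM$ to $\Lambda$}

\begin{prop}\label{first}
Every solution $\bM$ has a first lifting.
\end{prop}

\begin{proof}
Apply Proposition \ref{compact} with $K=\PP(\Rh)$, the coordinates $f_\phi(\mu)=\pair\mu\phi$ for $\phi\in C_c^\infty(\R^d)$, the drifts $\beta_\phi=\pair\mu{L_t^\mu\phi}$, and $\alpha=0$. We obtain a measure $\Lambda$ with marginals $M_t$. The martingales $N^\phi$ have zero quadratic variation, so they vanish. By \eqref{loc} and Fubini's theorem, $\Lambda$-a.e.\ curve has the local integrability of Definition \ref{def:sol}. Hence $\Lambda$-a.e.\ curve satisfies \eqref{KFP} for a countable dense set of test functions, and then for all of them.
\end{proof}

\subsection{From $\Lambda$ to $\LL$}
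Let $\MP\subset\PP(C_T(\Rh))$ be the set of martingale solutions of \eqref{MV}, and $\MP_0$ the subset of the proper ones.

\begin{lemma}\label{borel}
The sets $\MP$ and $\MP_0$ are Borel.
\end{lemma}

\begin{proof}
We follow \cite[\S4.2]{Pin}. If $\Theta(\gamma,\lambda)\ge0$ is Borel, then $\lambda\mapsto\int\Theta(\gamma,\lambda)\,d\lambda(\gamma)$ is Borel. Hence local integrability and properness are Borel conditions. Given local integrability, the martingale property says that
\[
\int_H\Big(\phi(\gamma_t)-\phi(\gamma_s)-\int_s^tL_r^{(\e_r)_\sharp\lambda}\phi(\gamma_r)\,dr\Big)d\lambda(\gamma)=0 .
\]
It is enough to require this for $\phi$ in a countable dense set, for rational $s<t$, and for $H$ in a countable algebra generating $\mathcal F_s$. These are countably many Borel conditions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First liftings exist by Proposition \ref{first}. Claim (i) follows by taking expectations. For (ii), apply the chain rule to $t\mapsto F(\mu_t)$ and integrate against $\Lambda$, using \eqref{loc}.

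Let $\Lambda$ be a first lifting. By Lemma \ref{borel} and \S\ref{sec:tools}, the restrictions of $E$ to $\MP$, $\MP_0$ and $\MP\setminus\MP_0$ have universally measurable images, and universally measurable right inverses $G'$, $G$ and $G''$. We identify these images by freezing the coefficients along each curve.

By Corollary \ref{lift}, $E(\MP)$ is the set of all solutions of \eqref{KFP}. So $G'_\sharp\Lambda$ is a second lifting, which proves (1).

By Theorem \ref{linear}\,(1), $E(\MP_0)$ is the set of proper balanced solutions. If $\Lambda$ is concentrated on it, then $G_\sharp\Lambda$ is a proper second lifting. If $\LL$ is a proper second lifting, then $\Lambda=E_\sharp\LL$ is concentrated on it. This proves (2).

Let $S:=E(\MP\setminus\MP_0)$. If $\Lambda(S)=0$, every second lifting over $\Lambda$ is proper. If $\Lambda(S)>0$, using $G''$ on $S$ and $G'$ elsewhere gives one that is not. Now $\Lambda$-a.e.\ curve satisfies $\mu_0\in\PP(\R^d)$. If such a solution has a Lyapunov function, it lies outside $S$ by Lemma \ref{dynkin}\,(1). If it lies outside $S$, it is proper because it has a lift, and it has a Lyapunov function by Theorem \ref{linear}\,(2). This proves (3).

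Finally, under \eqref{lyap}, Fubini's theorem shows that $V$ is a Lyapunov function for $\Lambda$-a.e.\ curve. So the second liftings over $\Lambda$ are proper, and hence so is $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{osgood}]
Averaging $w$ over $(r,r+1)$ against a smooth kernel gives a smooth non-increasing $\tilde w$ with $w(r+1)\le\tilde w(r)\le w(r)$. Let $V\ge0$ be smooth, with $V(x)=\int_1^{|x|}\tilde w\,dr$ for $|x|\ge2$. It is coercive, and for $r=|x|>2$
\[
L^\mu_tV=\frac{\tilde w(r)}{2r}\Big(2x\cdot b+\operatorname{tr}a-\frac{x\cdot ax}{r^2}\Big)+\frac{\tilde w'(r)}2\,\frac{x\cdot ax}{r^2}.
\]
The last term is non-positive. So \eqref{oneside} and \eqref{loc} imply \eqref{lyap}.
\end{proof}

\subsection{One more variable}
Condition \eqref{lyap} becomes necessary if one may add a coordinate. Write $\pi(x,z):=x$ for $(x,z)\in\R^d\times\R$.

\begin{prop}\label{extra}
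A solution $\bM$ has a proper second lifting if and only if it is the image, under $\varrho\mapsto\pi_\sharp\varrho$, of a solution $\bM'$ on $\PP(\PP(\R^{d+1}))$ that satisfies \eqref{lyap} and has coefficients
\[
b'=\big(b_t(x,\pi_\sharp\varrho),\,\beta_t(x,z,\varrho)\big),\qquad a'=\operatorname{diag}\big(a_t(x,\pi_\sharp\varrho),\,0\big)
\]
for some Borel function $\beta\ge0$.
\end{prop}

\begin{proof}
If $\bM'$ exists, it has a proper second lifting by Theorem \ref{main}. Projecting the paths by $\pi$ gives one for $\bM$.

Conversely, let $\LL$ be a proper second lifting, and work under $\mathbb P:=\LL(d\lambda)\lambda(d\gamma)$. Choose $R_j\uparrow\infty$ with $\mathbb P(\|\gamma\|>R_j)\le2^{-j}$, and let $Z^j$ be given by Lemma \ref{clock} for $R_j$. The sum $Z:=\sum_{j\ge1}(1-Z^j)$ has a.s.\ finitely many non-zero terms. It is adapted, absolutely continuous and non-decreasing, with $\E Z_T\le1$. Moreover $Z_t\ge\#\{j:R_j+1\le|\gamma_t|\}$. Hence $Z_t\ge\vartheta(\gamma_t)$ for a smooth function $\vartheta\ge0$ that tends to $\infty$ at infinity.

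Let $\varrho_t^\lambda$ be the law of $(\gamma_t,Z_t)$ under $\lambda$, and $M_t'$ the law of $\varrho^\lambda_t$ under $\LL$. Let $\beta$ be the conditional expectation of $\dot Z_t$ given $(t,\gamma_t,Z_t,\varrho_t^\lambda)$ under $dt\otimes\mathbb P$. Its integral is at most $1$. It\^o's formula under $\lambda$, the chain rule and integration against $\LL$ give \eqref{eqM} for $\bM'$.

Finally, take a smooth $\eta\ge0$ that vanishes on $(-\infty,0]$ and satisfies $\eta(s)\ge2s-2$. The function $V(x,z):=z+2+\eta(\vartheta(x)-z)$ is at least $\max\{|z|,\vartheta(x)\}$, so it is coercive. On $\{z\ge\vartheta(x)\}$ the operator with coefficients $b',a'$ maps it to $\beta$. Thus \eqref{lyap} holds.
\end{proof}

\section{Common noise}\label{sec:common}
Let $\sigma$ and $\sigma_0$ be Borel functions of $(t,x,\mu)$ with values in $\R^{d\times d}$ and $\R^{d\times\ell}$, and let $a:=\sigma\sigma^\top+\sigma_0\sigma_0^\top$. Put $v_\phi(t,\mu):=\pair\mu{\sigma_0^\top\nabla\phi}\in\R^\ell$. The equation on random measures of \cite{LSZ} is \eqref{eqM} with $\mathcal K_t$ replaced by
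\[
\mathcal K^0_tF:=\mathcal K_tF+\frac12\sum_{i,j}\partial_{ij}\Psi\;v_{\phi_i}\cdot v_{\phi_j}.
\]
Since $|v_\phi|^2\le\pair\mu{\Gamma(\phi)}$, it makes sense under \eqref{loc}.

\begin{theorem}\label{common}
Let $\bM\in C_T(\PP(\PP(\R^d)))$ satisfy \eqref{loc} and $\partial_tM_t=(\mathcal K_t^0)^*M_t$. There is a filtered probability space $(\Omega,(\mathcal F_t),\mathbb P)$ carrying independent $(\mathcal F_t)$-Brownian motions $W$ and $B$, a subfiltration $(\mathcal G_t)$, and continuous adapted processes $X$ in $\Rh$ and $\mu$ in $\PP(\Rh)$, such that:
\begin{enumerate}
\item $\mu$ and $B$ are $(\mathcal G_t)$-adapted, and $W$ is independent of $\mathcal G_T$;
\item $\Law(\mu_t)=M_t$ and $\mu_t=\Law(X_t\,|\,\mathcal G_T)$ a.s., for every $t$;
\item for every $t$, $\mathcal F^X_t$ is conditionally independent of $\mathcal F_T^W\vee\mathcal G_T$ given $\mathcal F^W_t\vee\mathcal G_t$;
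\item for every $\phi\in C_c^\infty(\R^d)$, with the coefficients evaluated at $(t,X_t,\mu_t)$,
\begin{align}
d\pair{\mu_t}\phi&=\pair{\mu_t}{L_t^{\mu_t}\phi}\,dt+v_\phi(t,\mu_t)\cdot dB_t,\label{spde}\\
d\phi(X_t)&=L_t^{\mu_t}\phi(X_t)\,dt+\nabla\phi(X_t)\cdot(\sigma\,dW_t+\sigma_0\,dB_t).\label{sde}
\end{align}
\end{enumerate}
If \eqref{lyap} holds, then a.s.\ $X\in C_T(\R^d)$, $\mu\in C_T(\PP(\R^d))$ and $dX_t=b\,dt+\sigma\,dW_t+\sigma_0\,dB_t$.
\end{theorem}

The $L^p$ hypothesis of \cite[Theorem 1.5]{LSZ} implies \eqref{pinzi}, and hence \eqref{lyap}. Properties (1)--(3) are those required of a solution in that paper.

\begin{proof}
\textbf{Step 1}: the measure-valued process. Apply Proposition \ref{compact} as in Proposition \ref{first}, now with $\alpha_{\phi\psi}=v_\phi\cdot v_\psi$. We obtain a process $\mu$ with marginals $M_t$, and square integrable martingales $N^\phi$. Take a countable dense family $(\phi_k)$, and constants $\kappa_k>0$ so small that $(\kappa_kN^{\phi_k})_k$ is a square integrable martingale in $\ell^2$.

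We use the representation theorem \cite[Theorem 8.2]{DPZ}. It states that a continuous square integrable Hilbert-valued martingale with covariation $\int\Phi\Phi^*dt$, where $\Phi$ is predictable and Hilbert-Schmidt, equals $\int\Phi\,dB$ for a Brownian motion $B$ on an extended space. Here $\Phi$ acts on $\R^\ell$. This gives \eqref{spde} for the $\phi_k$, and by density for all $\phi$.

\textbf{Step 2}: infinitely many particles. Let $K:=\PP(\Rh)\times\widehat\R^\ell\times(\Rh)^\N$, with points $(\mu,y,x^1,x^2,\dots)$, and let
\[
m_t:=\E\big[\delta_{\mu_t}\otimes\delta_{B_t}\otimes\mu_t^{\otimes\N}\big].
\]
For smooth compactly supported $\phi$ and $\psi$, we assign to each coordinate a drift and a vector $s\in\R^\ell$ as follows:
\[
\begin{array}{c|c|c}
\text{coordinate}&\text{drift}&s\\\hline
\pair\mu\phi&\pair\mu{L_t^\mu\phi}&v_\phi(t,\mu)\\
\psi(y)&\frac12\Delta\psi(y)&\nabla\psi(y)\\
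\phi(x^i)&L_t^\mu\phi(x^i)&(\sigma_0^\top\nabla\phi)(x^i)
\end{array}
\]
For two coordinates with vectors $s,s'$ we set $\alpha:=s\cdot s'$. When they are functions $\phi(x^i)$, $\phi'(x^i)$ of the same particle, we add $(\sigma^\top\nabla\phi\cdot\sigma^\top\nabla\phi')(x^i)$. The matrix $\alpha$ is positive semidefinite, and all coefficients belong to $L^1(m)$.

By \eqref{chain}, it suffices to check \eqref{abs} for monomials with at most one factor for each particle. Integration in $x^i$ against $\mu$ turns the third row of the table into the first. So \eqref{abs} is the expectation of It\^o's formula for a product of processes $\pair{\mu_t}\phi$ and $\psi(B_t)$, and it follows from \eqref{spde}.

The set $\mathcal S$ of Proposition \ref{compact} is convex, compact and invariant under finite permutations of the particles. Average one of its elements over the permutations of the first $n$ particles, and take a limit point as $n\to\infty$. We obtain $P\in\mathcal S$ that is invariant under all finite permutations. From now on we work under $P$, and denote the canonical process by $(\mu,B,X^1,X^2,\dots)$.

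\textbf{Step 3}: the Brownian motions. By Lemma \ref{dynkin}\,(1) with $V=|y|^2$, the process $B$ does not reach $\infty$, and so it is a Brownian motion. The prescribed covariations give \eqref{spde} again. They also show that the martingales
\[
\bar N^{i,\phi}_t:=\phi(X^i_t)-\phi(X_0^i)-\int_0^tL_s^{\mu_s}\phi(X_s^i)\,ds-\int_0^t\nabla\phi(X^i_s)\cdot\sigma_0\,dB_s
\]
are orthogonal to $B$, with $d[\bar N^{i,\phi},\bar N^{j,\phi'}]=\delta_{ij}\,\sigma^\top\nabla\phi\cdot\sigma^\top\nabla\phi'\,dt$.

Let $\bar N^{i,k}$ be the vector martingale associated with a compactly supported smooth map equal to the identity near $\{|x|\le k\}$. Adjoin independent Brownian motions $\widetilde W^i$, and let $(\mathcal F_t)$ be the completed filtration of all these processes. With $\sigma^+$ the pseudo-inverse of $\sigma_t(X_t^i,\mu_t)$, put
\[
W^i:=\sum_{k\ge1}\int\one_{\{k-1\le|X^i|<k\}}\,\sigma^+\,d\bar N^{i,k}+\int(\mathrm{Id}-\sigma^+\sigma)\,d\widetilde W^i .
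\]
The series converges in $L^2$. By L\'evy's theorem, $B,W^1,W^2,\dots$ are independent $(\mathcal F_t)$-Brownian motions. The martingale $\bar N^{i,\phi}-\int\nabla\phi(X^i)\cdot\sigma\,dW^i$ has zero quadratic variation. So each pair $(X^i,W^i)$ satisfies \eqref{sde}.

\textbf{Step 4}: conditioning. The sequence $(\mu,B,X^i,W^i)_{i\ge1}$ is exchangeable. By de Finetti's theorem \cite[\S1.1]{Kal}, the empirical measures of the pairs $(X^i,W^i)$ converge a.s.\ to a random measure $\Pi$. Given $(\mu,B,\Pi)$, the pairs are independent with law $\Pi$.

Let $\Pi^t$ be the image of $\Pi$ under restriction to $[0,t]$; it is $\mathcal F_t$-measurable. Let $\mathcal G_t$ be the completed $\sigma$-algebra generated by $\Pi^t$ and $B|_{[0,t]}$, and set $(X,W):=(X^1,W^1)$. Then $\Law(X,W\,|\,\mathcal G_T)=\Pi$. By the law of large numbers under $m_t$, the marginal of $\Pi$ corresponding to $X_t$ is $\mu_t$ a.s. By continuity this holds for all $t$ simultaneously. This proves (2), and shows that $\mu$ is $(\mathcal G_t)$-adapted.

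Fix $t$. The increments of the $W^i$ after time $t$ are independent Brownian motions, independent of $\mathcal F_t$. Apply the law of large numbers conditionally on $\mathcal F_t$. It shows that, a.s., under $\Pi$ the increments of the second component after $t$ are Brownian and independent of the past of both components. For $t=0$ this says that $W$ is independent of $\mathcal G_T$, which completes (1). For general $t$, it says that the law of $X|_{[0,t]}$ given $\mathcal F_T^W\vee\mathcal G_T$ is the disintegration of $\Pi^t$ at $W|_{[0,t]}$. This is $\mathcal F_t^W\vee\mathcal G_t$-measurable, which proves (3).

Finally, $(X_t,\mu_t)$ has law $\mu(dx)M_t(d\mu)$. Under \eqref{lyap}, Lemma \ref{dynkin}\,(1) gives $\|X\|<\infty$ a.s. Hence $\Pi$ is a.s.\ concentrated on paths that avoid $\infty$, and $\mu\in C_T(\PP(\R^d))$. The equation for $X$ follows from \eqref{sde} by localization.
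\end{proof}

\section{Examples and sharpness}\label{sec:ex}
In these examples the coefficients depend only on $x$, and $\mu_t=\mu$ is a stationary solution. The curve $M_t=\delta_\mu$ has a single first lifting. It therefore has a proper second lifting if and only if $\mu$ is balanced.

\begin{ex}\label{ex:drift}
Let $\rho$ be a smooth positive probability density on $\R$. Take $\mu=\rho(x_1)\,dx_1\otimes\delta_0$ on $\R\times\R^{d-1}$, $b=e_1/\rho(x_1)$ and $a=0$. Then $\pair\mu{L\phi}=\int\partial_1\phi(x_1,0)\,dx_1$, so $\mu$ is stationary. For $V=\arctan x_1$, the left-hand side of \eqref{bal} is $0$ and the right-hand side is $\pi T$. Thus $\mu$ is not balanced. On the other hand,
\[
\int_{|x|>1}w(|x|)\,|b|\,d\mu=2\int_1^\infty w\,dr .
\]
So Corollary \ref{osgood} fails for every integrable $w$, even under a two-sided condition on $b$.
\end{ex}

\begin{ex}\label{ex:diff}
Let $d\ge2$, $q>2$ and $1<\kappa<q-1$. Let $\mu$ be rotation invariant, with $r=|x|$ distributed according to a smooth positive density $\rho$ on $[0,\infty)$. Take $b=0$ and, with $\omega=x/r$,
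\[
a(x)=\frac{r^\kappa}{\rho(r)}\Big(\omega\otimes\omega+\frac\kappa{d-1}(\mathrm{Id}-\omega\otimes\omega)\Big),\qquad a(0)=0 .
\]
If $\bar\phi(r)$ is the spherical mean of $\phi$, then $\pair\mu{L\phi}=\frac12\int_0^\infty(r^\kappa\bar\phi')'\,dr$. So $\mu$ is stationary. Moreover $|a|/(1+|x|)^q\in L^1(\mu)$. Let $V$ be smooth and radial, with $V=-r^{1-\kappa}$ for $r\ge1$. It is bounded, $LV=0$ for $r>1$, and $\pair\mu{LV}=(\kappa-1)/2\ne0$. Thus $\mu$ is not balanced.
\end{ex}

\begin{ex}\label{ex:circles}
In $\R^2$, let $C_n$ be the unit circle centred at $(2n,0)$, $n\ge1$. Let $\mu$ give mass $2^{-n}$ to $C_n$, spread uniformly. Take $a=0$, and let $b$ be the clockwise tangent field of length $2^n$ on $C_n$, defined arbitrarily at the points of tangency. Rotation along the circles is a proper lift, so $\mu$ is balanced.

Choose $n_0$ with $\pi\sum_{n\ge n_0}2^{-n}\le T/2$. For $s\in[0,T/2]$, consider the integral curve that starts at time $s$ from the leftmost point of $C_{n_0}$ and follows the upper half-circles. It reaches $\infty$ by time $T$. If $V$ is coercive, the integral of $(\partial_tV+LV)^+$ along each of these curves is infinite. Their occupation measures, integrated in $s$, are bounded by $2\pi\,d\mu\,dt$. Hence $\mu$ has no Lyapunov function. In particular, neither \eqref{pinzi} nor the hypothesis of \cite[Theorem 1.1]{BRS} holds, although the superposition principle does.
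\end{ex}

\end{document}
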